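# Plateau of the magnetic polaron energy in semimagnetic semiconductors with broken replica symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exchange energy of a magnetic polaron in an infinite-range Ising spin glass is analysed with full replica symmetry breaking and for an arbitrary carrier wave function. Three results are proved. i) In a weak exchange field the energy is, to leading order, independent of temperature from $T=0$ up to the freezing temperature $J$. The singular correction is proportional to the power $5/3$ of the mean square field, and its coefficient is determined. ii) For a polaron with a strong exchange field which covers a small fraction $\alpha$ of the spins, the energy is obtained up to and including a singular term of order $\alpha^{2/3}$. iii) For every exchange field the entropy per spin is at most $(T/J)^2[1+O(T/J)]$. Hence at low temperature the binding free energy changes only by $O(T^3)$ and the exchange energy by $O(T^{3/2})$. The replica-symmetric theory of the polaron fails in each of these regimes.

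## I. Introduction

In diluted magnetic semiconductors such as (Cd,Mn)Te a localised hole polarises the Mn spins within its orbit and forms a magnetic polaron (MP). At high Mn content the same spins freeze into a spin glass (SG) (for a review see Ref. [1]). Chudnovskiy, Oppermann, Rosenow, Yakovlev, Zehnder and Ossau [2] attributed the low-temperature plateau of the measured MP energy to this freezing. They coupled the hole spin uniformly to part of a Sherrington–Kirkpatrick (SK) glass [3] and solved the model with a replica-symmetric (RS) ansatz. That ansatz is unstable at low temperature [4], which is where the plateau lies.

For the SK model in a uniform field $h$, replica calculations predict a constant susceptibility below the freezing point and a term $h^{7/3}$ in the magnetisation [5,6]. Parisi and Rizzo related the coefficient of this term to the zero-field order parameter function [7]. An entropy of order $T^2$ was predicted by Thouless, Anderson and Palmer [8] (see also Ref. [9]).

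Rigorous work starts from the Parisi formula [10–13]. The zero-field order parameter was recently shown to be supported on an interval, by Lopatto for $T>0$ [14] and by H.-B. Chen for $T=0$ [15]. Chen also showed that at zero field the largest overlap differs from one by an amount of order $T^2$. Lopatto extended the description of the support to uniform fields [16]. Closest to the present problem is the work of Pei [17], who proved that the zero-field susceptibility equals $1/J$ at each fixed $T<J$. Pei's results place the nonlinear part of the free energy between $h^6$ and $o(h^2)$. A related onset problem, for large deviations of the free energy, is treated in Ref. [18].

The aim of the present work is to establish the plateau in the exact solution and to determine the deviations from it. For a uniform weak field this includes a proof of the $h^{7/3}$ law with its coefficient, uniformly down to $T=0$. The field of a polaron, however, is inhomogeneous and usually strong. The laws for that case, Eqs. (25), (26) and (30)–(32), have to our knowledge not been obtained before, even by the replica method.

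Section II presents the model and the known results which are used. Weak exchange fields are treated in Section III, small polarons with strong fields in Section IV, and low temperatures at arbitrary field in Section V. Section VI compares the results with the RS theory.

## II. The Model and its Exact Polaron Spin Glass Equations

We consider a hole spin $s=\pm1$ and $N$ pseudospins $S_i=\pm1$ with the Hamiltonian

$$H=-s\sum_i h_iS_i-\sum_{i<j}J_{ij}S_iS_j,\qquad h_i=\kappa|\Psi_i|^2 . \tag{1}$$

The $J_{ij}$ are independent centred Gaussian variables of variance $J^2/N$. We set $J=k_B=1$ and $\beta=1/T$. The wave function $\Psi$ is fixed but arbitrary. As $N\to\infty$, the exchange fields stay in an interval $[0,h_m]$ and their distribution tends to a limit $\nu$. An overbar denotes the average over $\nu$, and $v=\overline{h^2}$. The exchange box of Ref. [2], with $N_1=\alpha N$ spins inside the polaron, is the case $\nu=\alpha\delta_h+(1-\alpha)\delta_0$ with $h=\kappa/N_1$.

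With $\mathbb E$ denoting expectation, the quantities of interest are

$$\epsilon=\lim\frac1N\sum_ih_i\,\mathbb E\langle sS_i\rangle,\qquad F(T,\nu)=\lim\frac TN\,\mathbb E\ln Z,\qquad B=F(T,\nu)-F(T,\delta_0).$$

Thus $N\epsilon$ is the MP exchange energy studied in Ref. [2], and $NB$ is the binding free energy.

The substitution $S_i\to sS_i$ removes the hole spin exactly, and $Z$ becomes twice the SK partition function in the fields $h_i$. Changing the fields changes $T\ln Z$ by at most $\sum_i|\delta h_i|$. After sorting them, we may therefore replace them by independent samples from $\nu$. The Parisi formula [10] then gives

$$F=\min_\gamma P(\gamma,\nu),\qquad P(\gamma,\nu)=\overline{\Phi(0,h)}-\frac12\int_0^1t\gamma(t)\,dt, \tag{2}$$

$$\partial_t\Phi+\tfrac12\left(\Phi''+\gamma\,\Phi'^2\right)=0,\qquad \Phi(1,x)=f_T(x)\equiv T\ln2\cosh\beta x . \tag{3}$$

Primes denote $x$-derivatives, and $\gamma(t)=\beta\mu([0,t])$ for a probability measure $\mu$ on $[0,1]$. The minimiser is unique [11]. We write $q_-$ and $q_+$ for the smallest and largest points of its support. For $T=0$ and zero field, the formula and the uniqueness hold with $f_0=|x|$ and with $\gamma$ nonnegative, nondecreasing and integrable [13].

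Let $W$ be a Brownian motion and define

$$u=\Phi',\qquad dX_t=\gamma u(t,X_t)\,dt+dW_t,\qquad X_0\sim\nu,\qquad \Gamma(t)=\mathbb E\,u(t,X_t)^2 .$$

We use the following known facts. The first four are standard [11,12,16], and their proofs carry over from a single field by averaging over $\nu$.

(a) The function $u$ is odd, with $|u|\le1$, $u'>0$, and $u''\le0$ for $x\ge0$. For $T>0$ each $x$-derivative of $u$ is bounded, uniformly in $\gamma$ and locally uniformly in $T$.

(b) $\Phi(0,x)$ is the maximum of $\mathbb E\left[f_T\left(x+W_1+\int_0^1\gamma a\,dt\right)-\frac12\int_0^1\gamma a^2dt\right]$ over adapted processes $|a_t|\le1$. It is attained by the martingale $a_t=u(t,X_t)$ with $X_0=x$, for which $da=u'dW$.

(c) Along $X$ one has $\frac{d}{dt}\mathbb Eu'=-\gamma\,\mathbb Eu'^2$ and

$$\dot\Gamma=\mathbb E\,u'^2,\qquad \ddot\Gamma=\mathbb E[u''^2-2\gamma u'^3],\qquad \frac{d^3\Gamma}{dt^3}=\mathbb E[u'''^2-12\gamma u'u''^2+6\gamma^2u'^4]. \tag{4}$$

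The second identity holds almost everywhere, and the third on intervals where $\gamma$ is constant.

(d) The first variation of $P$ is $\frac12\int(\Gamma-t)\,\delta\gamma\,dt$. For the minimiser this implies $q_+<1$ and

$$\Gamma(t)=t,\qquad\dot\Gamma(t)\le1\qquad\text{on the support of }\mu . \tag{5}$$

(e) At zero field, $\mu=\delta_0$ for $T\ge1$ [19]. For $0<T<1$ [14] and for $T=0$ [15], the minimiser $\gamma$ is strictly increasing on an interval starting at $t=0$.

Zero-field quantities at the given temperature carry a superscript $0$. We write $m(h)=u(0,h)$ for the local magnetisation curve.

Let $F_\lambda$ be the value of $F$ after all fields are multiplied by $\lambda$. It is even and convex in $\lambda$. By (a), $\Phi(0,x)$ is concave in $x^2$, so keeping $\gamma$ fixed in Eq. (2) gives $F_\lambda-F_1\le\frac12(\lambda^2-1)\overline{hm(h)}$. A convex function touched from above by a smooth one is differentiable at the point of contact. The derivatives at finite $N$ then converge, and we obtain

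$$\epsilon=\overline{h\,m(h)},\qquad (\lambda-1)\,\epsilon\le F_\lambda-F_1\le\tfrac12(\lambda^2-1)\,\epsilon . \tag{6}$$

Equations (2), (3) and (6) determine the MP energy exactly. For the box, $N\epsilon=\kappa m(h)$. Imposing $\mu=\delta_q$ gives back the equations of Ref. [2] with a fully polarised hole.

We shall also need a sum rule. From (c), Eq. (5) and $u'(1,x)=\beta(1-u^2)$,

$$\overline{m'}=\beta[1-\Gamma(1)]+\int_0^1\gamma\dot\Gamma\,dt=\beta\int(1-t)\,\mu(dt)=\int_0^1\gamma\,dt .$$

Since $\gamma=0$ below $q_-$, we also have $\overline{m'}=\mathbb Eu'(q_-,X_{q_-})\le\dot\Gamma(q_-)^{1/2}\le1$. Hence

$$\overline{m'}=\int_0^1\gamma\,dt\le\min(1,\beta),\qquad \gamma(t)\le\frac1{1-t}. \tag{7}$$

## III. Temperature dependence of the polaron energy in a weak exchange field

Here we examine an arbitrary sequence of parameters with $T\to T_*\in[0,\infty)$, $v\to0$ and $h_m$ bounded. An estimate valid along every such sequence is uniform on bounded temperature intervals. The zero-field solution at $T_*$ is marked by a star. The letters $K$ and $c$ denote positive constants which do not change along the sequence.

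We first show that the solution converges, also when $T_*=0$. (Continuity of the minimiser at fixed $T>0$ is also the starting point of Ref. [17].) The function $\hat\Phi=\Phi-\frac12\int_t^1\gamma$ obeys $\partial_t\hat\Phi+\frac12\hat\Phi''=\frac12\gamma(1-u^2)$. Comparison with the solutions $\pm x$ and with the heat equation gives

$$|x|\le\hat\Phi(t,x)\le|x|+T\ln2+\sqrt{1-t}. \tag{8}$$

By Eq. (7) and monotonicity, a subsequence of $\gamma$ converges almost everywhere to a function $\tilde\gamma$ which is admissible at $T_*$. By the maximum principle, the corresponding functions $\hat\Phi$ differ on $[0,t_1]$ by at most their largest difference at $t_1$ plus $\frac12\int_0^{t_1}|\gamma-\tilde\gamma|$. For $T_*>0$ take $t_1=1$. For $T_*=0$ use Eq. (8) and let $t_1\uparrow1$. In both cases $\hat\Phi$ converges uniformly.

Now $P=\overline{\hat\Phi(0,h)}+\frac12\int(1-t)\gamma\,dt$, and the integrand is at most one, so $P$ converges too. On the other hand $|F(T,\nu)-F(T_*,\delta_0)|\le|T-T_*|\ln2+\overline h$. Thus $\tilde\gamma$ is a minimiser, and uniqueness gives $\gamma\to\gamma^*$ along the whole sequence.

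On $[0,3/4]$ the equation $\partial_tu+\frac12u''+\gamma uu'=0$ has $|u|\le1$ and $\gamma\le4$. Interior parabolic estimates therefore bound every $x$-derivative of $u$ on $[0,1/2]\times\mathbb R$, independently of $T$ and $\nu$. By interpolation these derivatives converge uniformly there. In particular

$$b(T)\equiv-\left.\frac{d^3m^0}{dh^3}\right|_{h=0} \tag{9}$$

is continuous for $T\ge0$, and $b(1)=2$.

The coefficient $b$ is strictly positive. Indeed, $w=-u''$ is nonnegative for $x\ge0$, vanishes at $x=0$, and satisfies $\partial_tw+\frac12w''+\gamma uw'=-3\gamma u'w\le0$. At no time does it vanish identically, since $u$ is bounded and not constant. Hopf's boundary lemma gives $w'(0,0)>0$.

Next we locate the support of $\mu$ near the origin. Gaps are excluded through the sign of the third derivative of $\Gamma$, as in Refs. [14,16]. For $t\le1/2$ the function $u'''$ is Lipschitz in both variables, $|u''|\le K|x|$, and $\mathbb EX_t^2\le K(v+t)$. Inside a gap, Eq. (4) thus gives

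$$\frac{d^3\Gamma}{dt^3}\ge b^2-o(1)-K\sqrt{v+t}>0\qquad(t\le\tau),$$

for a small fixed $\tau>0$ and far enough along the sequence. Suppose that both ends $t_1<t_2\le\tau$ of a gap belong to the support. Then $\dot\Gamma$ is strictly convex in the gap and at most one at its ends. This contradicts $\Gamma(t_2)-\Gamma(t_1)=t_2-t_1$. The part of the support in $[0,\tau]$ is therefore connected, and two cases arise.

(i) If $T_*<1$, choose $\tau$ so that $\gamma^*$ increases strictly on $[0,\tau]$. Every fixed subinterval eventually carries mass of $\mu$. Hence $q_-\to0$, and the support contains $[q_-,\tau/2]$.

(ii) If $T_*\ge1$, then $u^*=\tanh\beta_*x$, so that $\Gamma^*(t)<t$ for $t>0$. By (a) and Gronwall's inequality, $\Gamma\to\Gamma^*$ uniformly. Equation (5) forces $q_+\to0$, and the support is a point or an interval.

Put $q=q_-$. On $[0,q]$ the function $u$ solves the backward heat equation, so $d^k\Gamma/dt^k=\mathbb E(\partial_x^ku)^2$. With $M_k=\overline{(d^km/dh^k)^2}$, the conditions (5) at $t=q$ read

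$$q=M_0+qM_1+\tfrac12q^2M_2+\tfrac16q^3M_3+O(q^4), \tag{10}$$

$$1\ge M_1+qM_2+\tfrac12q^2M_3+O(q^3). \tag{11}$$

Unless $\mu$ is a point mass, $\Gamma(t)=t$ on an interval to the right of $q$, and Eq. (11) is an equality. Eliminating $M_1$ gives

$$M_0\ge\tfrac12q^2M_2+\tfrac13q^3M_3+O(q^4), \tag{12}$$

with equality in the same case. We introduce

$$A=\overline{m^0(h)^2}. \tag{13}$$

Since $m^0$ is concave on $[0,h_m]$, we have $cv\le A\le Kv$. The convergence of the derivatives and the oddness of $m$ give

$$M_0=A[1+o(1)],\quad M_1=m'(0)^2+O(v),\quad M_2=O(v),\quad M_3=b^2+o(1).$$

Hence $q^3=O(v)$ in all cases. If $\mu$ is not a point mass, Eqs. (12) and (11) yield

$$q_-=\left(\frac{3A}{b^2}\right)^{1/3}[1+o(1)],\qquad m'(0)=1-\tfrac14(3bA)^{2/3}[1+o(1)]. \tag{14}$$

There remains the case $\mu=\delta_q$, which requires $T_*\ge1$. Let $z$ be a standard Gaussian variable. Expanding $q=\overline{\mathbb E\tanh^2\beta(h+\sqrt q\,z)}$ and using $q^3=O(v)$ gives $2\beta^4q^2=(\beta^2-1)q+O(v)$. Therefore

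$$q\le\frac{(\beta^2-1)_+}{2\beta^4}+K\sqrt v\le(1-T)_++K\sqrt v ,$$

and $\overline{m'}=\beta(1-q)\ge\min(1,\beta)-K\sqrt v$. Together with Eqs. (7) and (14), this shows that $m'(0)=\min(1,\beta)+O(\sqrt v)$ in every case.

Finally let $h_m\to0$. Then $m(h)=m'(0)h-\frac16[b+o(1)]h^3$, and $A=v[1+o(1)]$ if $T_*<1$. Inserting this in Eq. (6) gives the first result. **For every $T_2$, uniformly in $0<T\le T_2$ and in the shape of the wave function,**

$$\epsilon=\frac{\overline{h^2}}{\max(T,1)}\,[1+O(h_m)]. \tag{15}$$

**For every $T_1<1$, uniformly in $0<T\le T_1$ as $h_m\to0$,**

$$\epsilon=\overline{h^2}-\left[\tfrac14+o(1)\right](3b)^{2/3}\left(\overline{h^2}\right)^{5/3}-\left[\tfrac16+o(1)\right]b\,\overline{h^4}. \tag{16}$$

The Curie law thus ends at the freezing point and is followed by a plateau which extends to $T=0$. For the box its height is $\kappa^2/(N_1J)$. Temperature enters the two corrections only through the single function $b(T)$.

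For a uniform field, Eq. (16) becomes $m=h-[\frac14+o(1)](3b)^{2/3}h^{7/3}$. The limit $b\to2$ at the freezing point reproduces the replica coefficient $(3/4)^{2/3}$ [5,6].

## IV. Small polaron with a strong exchange field

We now fix $0<T<1$ and an arbitrary $h_m$, and let $v\to0$. This includes the box with $\alpha\to0$ at any $h$. An expansion in $h$ is no longer available, so the change of the order parameter must be controlled on the whole interval $[0,1]$. Define

$$\Delta=\gamma-\gamma^0,\qquad D(t)=\int_t^1\Delta\,dt',\qquad\|D\|^2=\int_0^1D^2dt .$$

With $\mathcal L=\partial_t+\frac12\partial_x^2+\frac12\gamma(u+u^0)\partial_x$, subtraction of the two equations (3) gives $\mathcal L(\Phi-\Phi^0)=-\frac12\Delta\,(u^0)^2$. Consequently

$$\Phi-\Phi^0=\tfrac12D(t)(u^0)^2+r,\qquad \mathcal Lr=-\tfrac12D\,\mathcal L\left[(u^0)^2\right],\qquad r(1,x)=0 . \tag{17}$$

By (a), the drift in $\mathcal L$ and the function $\mathcal L[(u^0)^2]$ are bounded together with their $x$-derivatives. The maximum principle, applied to the once and twice differentiated equation, gives $|r''(0,x)|\le K\|D\|$. Since $r$ is even,

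$$m(h)=m^0(h)+D(0)\,m^0(h)\,m^{0\prime}(h)+O(\|D\|h), \tag{18}$$

$$P(\gamma,\nu)-P(\gamma^0,\nu)=P(\gamma,\delta_0)-P(\gamma^0,\delta_0)+\tfrac12D(0)A+O(\|D\|A). \tag{19}$$

To bound $\|D\|$ we make the strict convexity proved in Ref. [11] quantitative. Use the optimal zero-field process $a_t=u^0(t,X^0_t)$ as a trial process for $\gamma$ in (b). This gives

$$\Phi(0,0)-\Phi^0(0,0)\ge\mathbb E[f_T(X_1^0+Y)-f_T(X_1^0)]-\tfrac12\int\Delta\,\Gamma^0dt,\qquad Y=\int_0^1\Delta\,a_t\,dt .$$

The term linear in $Y$ is $\mathbb E[a_1Y]=\int\Delta\,\Gamma^0dt$. As $|Y|\le\beta$, the Taylor remainder is at least $c\,\omega Y^2$, where $\omega=\operatorname{sech}^2\beta X^0_1$. By (d), $\int\Delta(\Gamma^0-t)\,dt\ge0$. Hence

$$P(\gamma,\delta_0)-P(\gamma^0,\delta_0)\ge c\,\mathbb E[\omega Y^2]. \tag{20}$$

Because $a_0=0=D(1)$, partial integration gives $Y=\int D\,u^{0\prime}dW$. The function $\dot\Gamma^0$ is continuous and positive, so $\mathbb EY^2=\int D^2\dot\Gamma^0dt\ge c\|D\|^2$. Burkholder's inequality gives $\mathbb EY^4\le K\|D\|^4$. Also $\mathbb E\omega^{-2}<\infty$, because $X^0$ has bounded drift. From

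$$(\mathbb EY^2)^2\le\mathbb E[\omega Y^2]\,(\mathbb EY^4)^{1/2}(\mathbb E\omega^{-2})^{1/2}$$

we conclude that

$$P(\gamma,\delta_0)-P(\gamma^0,\delta_0)\ge c\|D\|^2 . \tag{21}$$

The left side of Eq. (19) is not positive, since $\gamma$ is the minimiser for $\nu$. With Eq. (21) this implies

$$\|D\|\le K\left(\sqrt{A|D(0)|}+A\right). \tag{22}$$

It remains to find $D(0)$. Let $q=q_-$, recall from Eq. (14) that $A$ is of order $q^3$, and fix $L\ge1$. By case (i) of Section III, the interval $[q,(L+1)q]$ eventually lies in the support. There $\ddot\Gamma=0$, that is, $\gamma=\mathbb Eu''^2/(2\,\mathbb Eu'^3)$.

On this interval $\mathbb Eu'^3\to1$ and $u''(t,x)=-[b+o(1)]x+O(|x|^3)$. Moreover $|u''(t,X_t)-u''(t,W_t)|\le K(X_0+t)$, and the root mean square of this bound is $O(\sqrt v+t)=o(\sqrt t)$. Therefore

$$\gamma(t)=\tfrac12b^2t\,[1+o(1)],\qquad q\le t\le(L+1)q . \tag{23}$$

The same argument gives Eq. (23) for $\gamma^0$ on all of $(0,(L+1)q]$, whereas $\gamma$ vanishes below $q$. Hence for $t\in[q,(L+1)q]$,

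$$D(0)-D(t)=\int_0^t\Delta\,dt'=-\tfrac14b^2q^2+o(q^2).$$

We average over this interval and use the Cauchy–Schwarz inequality and Eq. (22):

$$\left|D(0)+\tfrac14b^2q^2\right|\le o(q^2)+\frac{\|D\|}{\sqrt{Lq}}\le o(q^2)+Kq\sqrt{\frac{|D(0)|}L}. \tag{24}$$

Here $K$ does not depend on $L$. The choice $L=1$ shows that $D(0)=O(q^2)$, and then $\|D\|=O(A^{5/6})$. Letting $L\to\infty$ after $v\to0$ gives $D(0)=-[\frac14+o(1)](3bA)^{2/3}$.

Substitution in Eq. (18) gives the second result. **For fixed $0<T<1$ and $h_m$, uniformly in $0\le h\le h_m$ as $A\to0$,**

$$m(h)=m^0(h)\left[1-\tfrac14(3bA)^{2/3}\,m^{0\prime}(h)+o(A^{2/3})\right]. \tag{25}$$

We apply this to the fields $\lambda h$, for which $dA/d\lambda=2\,\overline{h\,m^0(\lambda h)\,m^{0\prime}(\lambda h)}$. Integration of $dF_\lambda/d\lambda$ from $0$ to $1$ yields

$$B=\overline{\int_0^hm^0(x)\,dx}-\left[\tfrac3{40}+o(1)\right](3b)^{2/3}A^{5/3}. \tag{26}$$

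For the box, $A=\alpha\,m^0(h)^2$. The MP energy $\kappa m(h)$ thus approaches $\kappa m^0(h)$ from below, with a correction of order $\alpha^{2/3}$. The singular term arises because the polaron removes all overlaps smaller than $q_-\propto\alpha^{1/3}$ from the glass as a whole.

In the limit $\alpha\to0$ one has $m^0(h)=h-bh^3/6+O(h^5)$. By the zero-field form of Eq. (23), a marginality relation familiar from replica theory [9], the density of $\mu^0$ at the origin is $Tb^2/2$. The cubic nonlinearity of the energy of a small polaron therefore measures this density.

## V. Low-temperature behaviour at arbitrary exchange field

In this section $\nu$ is arbitrary, $0<T<1$ and $q=q_+$. Fact (e) is not needed for the bounds (30)–(32).

On $[q,1]$ one has $\gamma=\beta$, so $\Phi(q,x)=f_T(x)+\beta(1-q)/2$. With $y=\beta X_q$, the conditions (5) become $\mathbb E\operatorname{sech}^2y=1-q$ and $\mathbb E\operatorname{sech}^4y\le T^2$. They imply $q\ge1-T$. Equation (2) takes the form

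$$F=\overline{\tilde\Phi(0,h)}+\frac{(1-q)^2}{4T}-\frac12\int_0^qt\gamma\,dt ,$$

where $\tilde\Phi$ solves Eq. (3) on $[0,q]$ with $\tilde\Phi(q,x)=f_T(x)$.

At a nearby temperature $T'$ we use the trial function equal to $\min(\gamma,1/T')$ on $[0,q)$ and to $1/T'$ on $[q,1]$. Since $\gamma<\beta$ on $[0,q)$, the truncation changes $\gamma$ there by $o(|T'-T|)$ in $L^1$. The convex function $F(T')$ is thus touched from above by a function which is differentiable at $T$. This proves the known expression [9] for the entropy per spin,

$$\mathcal S=\frac{\partial F}{\partial T}=\mathbb E\,\sigma(y)-\frac{(1-q)^2}{4T^2},\qquad\sigma(y)=\ln2\cosh y-y\tanh y . \tag{27}$$

We compare $\mathbb E\sigma$ with $1-q$ through a monotonicity property of the distribution of $X_q$. This property, and its use with Chebyshev's inequality, are taken from Refs. [15,16]. The derivation is short, and we include it.

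Condition on $X_0=h$ and let $\xi_t=h+W_t$. By Eq. (3), $d\Phi(t,\xi_t)=u\,dW-\frac12\gamma u^2dt$. Girsanov's density of $X$ with respect to $\xi$ on $[0,q]$ is therefore

$$\exp\int_0^q\gamma\,d\Phi=\exp\left[\beta\Phi(q,\xi_q)-\beta\int\Phi(t,\xi_t)\,\mu(dt)\right].$$

The first factor is proportional to $\cosh\beta\xi_q$, and the second is a decreasing functional of the path $|\xi|$. Two bridges of $|\xi|$ with ordered end points can be coupled so that they stay ordered: run them backwards in time and join them when they meet. The conditional mean of the second factor is thus nonincreasing in $|\xi_q|$. Since $|\xi_q|$ has density proportional to $e^{-x^2/2q}\cosh(hx/q)$, the density of $|y|$ is

$$R(y)\cosh y\,\cosh\theta y,\qquad\theta=Th/q,\qquad R\text{ nonincreasing}. \tag{28}$$

Two properties of $\sigma$ follow from $\sigma'=-y\operatorname{sech}^2y$.

(i) The function $\sigma\cosh^2y$ increases for $y>0$. Its derivative has the sign of $\sigma-y/\sinh2y$. This difference vanishes at infinity and has the negative derivative $(2y-\sinh2y)/\sinh^22y$, so it is positive.

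(ii) The function $g=\sigma\cosh y$ satisfies $g-g''=\operatorname{sech}y$.

For $\theta<1$, property (i) and Chebyshev's inequality for oppositely monotone functions allow us to drop $R$. Property (ii) and two partial integrations then evaluate the ratio:

$$\frac{\mathbb E_h\,\sigma}{\mathbb E_h\operatorname{sech}^2y}\le\frac{\int_0^\infty g\cosh\theta y\,dy}{\int_0^\infty\operatorname{sech}y\,\cosh\theta y\,dy}=\frac1{1-\theta^2}. \tag{29}$$

For $h\le q/\sqrt T$ the right side is at most $1/(1-T)$.

For $h>q/\sqrt T$ we use that the drift of $X$ points away from zero, so that $|X_q|$ is stochastically larger than $|\xi_q|$. The function $\sigma$ decreases in $|y|$ and obeys $\sigma\le(1+2|y|)e^{-2|y|}\le2e^{-\sqrt T\,y}$. Hence

$$\mathbb E_h\sigma\le2e^{-h/\sqrt T+q/(2T)}\le2e^{-(1-T)/(2T)} .$$

Averaging over $h$ in Eq. (27) gives

$$\mathcal S\le\frac{1-q}{1-T}-\frac{(1-q)^2}{4T^2}+2e^{-(1-T)/(2T)} .$$

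Maximising over $1-q$ gives the third result. **For every distribution of exchange fields and all $0<T<1$,**

$$0\le\mathcal S\le\mathcal S_{\max}(T)\equiv\frac{T^2}{(1-T)^2}+2e^{-(1-T)/(2T)} . \tag{30}$$

The lower bound is the positivity of the entropy of discrete spins.

The exponent in Eq. (30) is optimal. At zero field $\theta=0$, and the argument gives $\mathcal S\le T^2$. By (i), $\sigma\ge\ln2\,\operatorname{sech}^2y$. Inserting this and Chen's bounds $T^2<1-q<2T^2$ [15] in Eq. (27) gives $\mathcal S\ge(2\ln2-1)T^2$. This proves the order $T^2$ predicted in Ref. [8].

The derivative of $B$ is the difference of two entropies, each obeying Eq. (30). Therefore

$$|B(T)-B(0)|\le I(T)\equiv\int_0^T\mathcal S_{\max}\,dT'=\tfrac13T^3[1+O(T)]. \tag{31}$$

For the exchange energy take $0<T'<T$. As Eq. (30) holds for all fields, $F_\lambda(T)-F_\lambda(T')$ lies in $[0,I(T)]$ for every $\lambda$. Put $\lambda=1+\eta$, and use the lower bound of Eq. (6) at $T$ and the upper bound at $T'$:

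$$I(T)\ge\eta\,[\epsilon(T)-\epsilon(T')]-\tfrac12\eta^2\epsilon(T')\qquad\text{for all real }\eta .$$

Optimising in $\eta$ gives $[\epsilon(T)-\epsilon(T')]^2\le2\epsilon(T')I(T)$. Since $\epsilon\le\overline h$, the limit $\epsilon(0)$ exists, and **for every coupling strength, polaron size and wave function,**

$$|\epsilon(T)-\epsilon(0)|\le\sqrt{2\epsilon(0)I(T)}=\sqrt{\tfrac23\epsilon(0)}\;T^{3/2}[1+O(T)]. \tag{32}$$

The MP energy thus always reaches $T=0$ with zero slope.

## VI. Comparison with the replica-symmetric solution and with experiment

The RS equations of Ref. [2], written for a general $\nu\ne\delta_0$, are

$$m_{RS}(h)=\mathbb E\tanh\beta(h+\sqrt q\,z),\qquad q=\overline{\mathbb E\tanh^2\beta(h+\sqrt q\,z)} .$$

Let $\varphi$ be the standard Gaussian density. At low temperature $q=1-2T\,\overline{\varphi(h)}+o(T)$ and $m_{RS}=\operatorname{erf}(h/\sqrt{2q})+O(T^2)$. Hence

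$$\epsilon_{RS}(T)-\epsilon_{RS}(0)=2T\;\overline{\varphi(h)}\;\overline{h^2\varphi(h)}+o(T). \tag{33}$$

The RS theory thus differs from the exact solution in three respects.

(i) Its initial slope is strictly positive for every choice of parameters. By Eq. (32) the exact slope vanishes.

(ii) In the weak-field limit, $\epsilon_{RS}/\overline{h^2}=\beta(1-q)$ falls from $1$ at the freezing point to $\sqrt{2/\pi}\approx0.80$ at $T=0$. By Eq. (15) the exact ratio stays equal to $1$. In this limit the RS maximum of the MP energy is an artefact of the ansatz.

(iii) For $T<1$ the RS energy is regular in $\alpha$ at $\alpha=0$. The exact energy (25) contains a term $\alpha^{2/3}$.

The fit to Cd$_{0.67}$Mn$_{0.33}$Te in Ref. [2] which includes small clusters has $\alpha=0.5$ and $h/J\approx1.9$. These values lie outside the asymptotic regimes of Sections III and IV, but Section V applies to them. That fit ties the edge of the plateau to the maximum of the RS curve. Since the initial linear rise towards this maximum is absent in the exact solution, the fitted parameters should be re-examined with Eqs. (2), (3) and (6). No new fit is attempted here.

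## VII. Conclusion

The plateau of the MP energy, proposed in Ref. [2] on the basis of the RS ansatz, has been established for the exact solution of the model and for any carrier wave function. In a weak exchange field it covers the entire SG phase. At arbitrary field the energy approaches its zero-temperature value with vanishing slope, because the entropy is at most of order $T^2$. The leading singular corrections for weak fields and for small polarons are fixed by the zero-field response curve $m^0$ alone.

The results concern equilibrium in the infinite-range model, with $N\to\infty$ taken first. Sections III and IV rely on the zero-field support theorems of the preprints [14,15]. Equations (31) and (32) are bounds, and the true variation may be weaker still. The shrinking of the wave function and the dynamics of polaron formation have not been treated.
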